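\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Tcal}{{\mathcal T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\td}{\widetilde}
\newcommand{\Sout}{\Sigma_{\rm out}}

\begin{document}

\title[A short proof of the spectral gap]{A short proof of the spectral gap for negatively curved surfaces of infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
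We give a short proof of Tao's theorem that negatively curved even asymptotically hyperbolic surfaces have an essential spectral gap, including the resolvent bound in the gap. The fractal uncertainty principle of \cite{BD} is applied directly to spherical waves, in balls of radius slightly larger than $h^{1/2}$. Neither quantum monodromy maps nor the estimate of \cite{Vac} is used.
\end{abstract}

\maketitle

\section{Introduction}

Bourgain--Dyatlov \cite{BD} proved that on every convex cocompact hyperbolic surface, some strip below the real axis contains only finitely many scattering resonances. Tao \cite{Tao} extended this to variable negative curvature. He reduces the resolvent to a quantum monodromy map, using a Grushin problem modelled on \cite{NSZ}, and then applies the main estimate of Vacossin \cite{Vac}, which in turn adapts the method of Dyatlov--Jin--Nonnenmacher \cite{DJN}. In this note we deduce Tao's theorem directly from the fractal uncertainty principle on the real line.

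Let $(X,g)$ be a connected even asymptotically hyperbolic surface. Thus $X$ is the interior of a compact surface $\overline X$ with nonempty boundary, and near $\partial X$
\[
g=\frac{dx_1^2+g_1(x_1^2)}{x_1^2},
\]
where $x_1$ is a boundary defining function and $g_1$ is a smooth family of metrics on $\partial X$. We write $\Delta\leq 0$ for the Laplacian.

\begin{thm*}[Tao \cite{Tao}]
If $X$ has negative curvature, there are $C_0,C_1,\beta>0$ such that
\[
R(\lambda)=(-\Delta-1/4-\lambda^2)^{-1}:L^2_{\rm comp}(X)\to L^2_{\rm loc}(X)
\]
extends holomorphically from $\Im\lambda>1$ to $\{|\lambda|>C_0,\ \Im\lambda>-\beta\}$. In this region, every $\chi\in C_c^\infty(X)$ satisfies
\begin{equation}\label{e:main}
\|\chi R(\lambda)\chi\|_{L^2\to L^2}\leq C_\chi|\lambda|^{-1-C_1\min(0,\Im\lambda)}\log|\lambda|.
\end{equation}
\end{thm*}

Our proof gives $C_1=6/a$ when the curvature is at most $-a^2$. It rests on the following picture, where $h=1/\Re\lambda$. A state propagated from a compact set for a time of order $\log(1/h)$ is a superposition of spherical waves on the universal cover, with coefficients of polynomial size in $1/h$. So any linear condition that each wave satisfies up to $\Ocal(h^\infty)$ is satisfied by the state. We cut the state into pieces that lie in balls of radius $h^{1/2-\epsilon}$ and in frequency sectors of angle $h^{1/4}$. The directions of the waves form a porous set, and we place the edges of the sectors in its holes, so that no wave is split between sectors. In one piece, all wave fronts are parabolas with the same curvature, up to a phase error of size $\Ocal(h)$. For this a H\"older estimate on their curvature is enough. The forward and backward fronts bend in opposite directions, and passing from one family to the other is a Fourier transform in one variable. The fractal uncertainty principle then gains a power of $h$.

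This replaces the $C^{1+}$ regularity of the unstable lamination, the local Ehrenfest times and the Cotlar--Stein argument of \cite{DJN,Vac}, as well as the Poincar\'e sections and the Grushin problem of \cite{NSZ,Tao}. Apart from comparison geometry, the results we quote are stated in \S\ref{s:prelim}. They are the semiclassical calculus for bounded times, the fractal uncertainty principle, and Vasy's estimates with the trapped set removed by absorption. The proof in \cite{Tao} also depends on all three.

Spectral gaps under a pressure condition go back to Ikawa \cite{Ik} and Gaspard--Rice \cite{GR}, and were proved for general hyperbolic trapped sets by Nonnenmacher--Zworski \cite{NZ}. The route through a fractal uncertainty principle is due to Dyatlov--Zahl \cite{DZa}, whose way of using Vasy's method we follow. Several other ideas below are borrowed. Decompositions into polynomially many Lagrangian states appear in Anantharaman \cite{An} and in \cite{NZ}, and long time parametrices on the universal cover in B\'erard \cite{Be} and Schubert \cite{Sch}. Fine frequency localization of individual Lagrangian states, and the proof of porosity by expanding unstable arcs, are used in \cite{DJN}. Athreya--Dyatlov--Miller \cite{ADM} localize to small balls and straighten the stable and unstable spaces at a single point, in the locally symmetric setting. The Riccati argument for H\"older continuity is classical. What appears to be new is the choice of pieces described above. Among recent results, Wang \cite{Wa} deduces from Tao's theorem the bound \eqref{e:main} for real $\lambda$ without evenness, and Badalucco--Franchi \cite{BF} give an elementary proof of the fractal uncertainty principle.

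\section{Microlocal preliminaries}\label{s:prelim}

\subsection{Review of standard tools}
Our notation for $\Psi^m_h$, $\Psi_h^{\rm comp}$ and $\WF_h$ is that of \cite[Appendix E]{DZw}, and we use the elliptic and propagation estimates \cite[Theorems E.33, E.47]{DZw}. Unmarked norms are $L^2$ norms, cutoffs are real valued, and $h>0$ is small.

The Gauss curvature $K$ is smooth on $\overline X$ and equals $-1$ on $\partial X$. Hence
\[
-b^2\leq K\leq -a^2\quad\text{for some }0<a\leq b,
\]
and all covariant derivatives of $K$ are bounded. The injectivity radius of $X$ is positive. Let $\pi:\td X\to X$ be the universal cover. For a compactly supported function $F$ on $\td X$, let $\pi_*F$ be its sum over the fibres of $\pi$.

Let $P=-h^2\Delta/2$, with symbol $p=|\xi|^2/2$ and geodesic flow $\varphi^t=\exp(tH_p)$. Fix $\psi\in C_c^\infty((1/8,2);[0,1])$ equal to $1$ near $1/2$, and put
\[
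U(t)=e^{-itP/h}\psi(P),\qquad \|U(t)\|\leq 1.
\]
For $\chi\in C_c^\infty(X)$, the following standard facts hold modulo $\Ocal(h^\infty)_{L^2\to L^2}$, see \cite[Chapters 10, 14]{Zw} and \cite[\S3]{DG}. The operator $\psi(P)\chi$ lies in $\Psi_h^{\rm comp}$, is microlocalized in $\{1/2<|\xi|<2\}$, and equals $\chi$ microlocally near $S^*X$. For $|t|\leq1$, $U(t)\chi$ is a compactly microlocalized Fourier integral operator associated to $\varphi^t$.

There are no conjugate points, so the graph of $\varphi^1$ on $T^*\td X$ has the generating function $d(x,y)^2/2$. Choosing lifts $\td y$ of the points $y\in\supp\chi$, we can therefore write
\begin{equation}\label{e:time-one}
U(1)\chi f=h^{-1}\int_{\supp\chi}\pi_*\big(e^{id(\cdot,\td y)^2/2h}q_y\big)f(y)\,dy+\Ocal_{L^2}(h^\infty)\|f\|,
\end{equation}
where $q_y$ is supported in $\{1/2\leq d(\cdot,\td y)\leq 2\}$ and is bounded in $C^\infty$ uniformly in $y$ and $h$.

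A subset of $\RR$ is \emph{$\nu$-porous on scales $\alpha$ to $1$} if each interval $I$ with $\alpha\leq|I|\leq1$ contains an interval of length $\nu|I|$ that misses the set. On the circle we use arcs. Let $\Fcal_h$ be the unitary semiclassical Fourier transform. The next statement is the fractal uncertainty principle \cite[Theorem 4]{BD}, in the form for unbounded porous sets recorded in \cite[\S2.4]{DJN}. We use nothing else from \cite{DJN}.

\begin{prop}\label{p:fup}
For each $\nu>0$ there are $C,\beta_0>0$ such that, whenever $0<h<1$ and $Y\subset\RR$ is $\nu$-porous on scales $h$ to $1$, we have $\|\one_Y\Fcal_h\one_Y\|\leq Ch^{\beta_0}$.
\end{prop}

If $Y$ is only $\nu$-porous on scales $\tau$ to $1$, with $h\leq\tau<h^{1/2}$, we dilate both variables by $\tau/h$. This turns $\Fcal_h$ into $\Fcal_{\tau^2/h}$ and makes $Y$ porous on scales $\tau^2/h$ to $1$. Thus
\begin{equation}\label{e:fup}
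\|\one_Y\Fcal_h\one_Y\|\leq C(\tau^2/h)^{\beta_0}.
\end{equation}

\subsection{Vasy's method and the outgoing condition}
The resolvent $R(\lambda)$ continues meromorphically to the complex plane \cite{MM,Gu,Vasy}. For $\Re\lambda$ large and $-1/4\leq\Im\lambda\leq1$, put
\[
h=1/\Re\lambda,\qquad z=h^2(\lambda^2+1/4)/2=1/2+\Ocal(h),\qquad \Im z=h\Im\lambda.
\]
If $f\in L^2_{\rm comp}$ and $u=R(\lambda)f$, then $(P-z)u=h^2f/2$. We quote Vasy's estimates with complex absorption \cite{Vasy} from \cite[Theorems 5.30, 5.33--5.35]{DZw}. They hold whatever the dynamics on the trapped set.

\begin{prop}\label{p:vasy}
There are $h_0>0$, an operator $Q\in\Psi_h^{\rm comp}(X)$, and operators $R_Q:L^2_{\rm comp}\to L^2_{\rm loc}$ for $h<h_0$, such that, uniformly in $\Im\lambda$:
\begin{enumerate}
\item[(a)] for $\lambda$ outside a discrete set, $u=R(\lambda)f$ satisfies $u=R_Q(h^2f/2-iQu)$;
\item[(b)] $\|\chi R_Q\chi\|\leq C_\chi h^{-1}$ for each $\chi\in C_c^\infty(X)$;
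\item[(c)] $\|BR_QQ\|=\Ocal(h^\infty)$ if $B\in\Psi_h^{\rm comp}(X)$ and $\WF_h(B)$ misses both $\WF_h(Q)$ and $\bigcup_{t\geq0}\varphi^t(\WF_h(Q)\cap S^*X)$.
\end{enumerate}
\end{prop}

Here $Q$ is an absorbing operator elliptic on the trapped set, and $R_Q$ is the outgoing inverse of $P-z-iQ$. We have undone the conjugation by powers of $x_1$ made in \cite{DZw} and taken the Sobolev index there to be $1$, which is allowed since $\Im\lambda\geq-1/4$.

Near $\partial X$, the function $-\log x_1$ has unit gradient and strictly convex level curves. Let $\rho=G(-\log x_1)$, where $G$ is smooth, $G=0$ on $(-\infty,s_0]$, $G''>0$ on $(s_0,\infty)$, and $s_0$ is large. Extended by zero, $\rho$ is a proper convex function on $X$, and $\nabla^2\rho>0$ where $\rho>0$. Put $D_s=\{\rho\leq s\}$. We take $s_0$ so large that $Q$ is supported in $D_0\times D_0$.

By convexity, a geodesic that leaves $D_s$ never returns. Moreover, for each $s\geq1$ there is $c_s>0$ such that
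\begin{equation}\label{e:incoming}
H_p\rho(x,\xi)\leq-c_s|\xi|\quad\text{if }\rho(x)>s+1\text{ and the forward geodesic from }(x,\xi)\text{ meets }D_s.
\end{equation}
Indeed, along a unit speed geodesic $\ddot\rho\geq c>0$ while $s\leq\rho\leq s+1$. So $\dot\rho\leq-\sqrt{2c}$ when $\rho$ first equals $s+1$, and hence at all earlier times. Finally, the closed set
\[
\Sout=\{(x,\xi)\in S^*X:H_p\rho(x,\xi)\geq0\}
\]
is invariant under the forward flow and contains all unit covectors over $D_0$.

From now on $\lambda$ avoids the discrete set in (a), $u=R(\lambda)f$, and $\Ecal$ stands for any quantity bounded by
\[
Ch\|f\|+\Ocal(h^\infty)\|u\|_{L^2(D_1)}.
\]
Only the constant in the first term may depend on a compact set containing $\supp f$.

\begin{lem}\label{l:out}
If $B\in\Psi_h^1(X)$ is compactly supported and $\WF_h(B)\cap\Sout=\varnothing$, then $\|Bu\|\leq\Ecal$. Moreover, for every $s$,
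\begin{equation}\label{e:control}
\|u\|_{L^2(D_s)}\leq C_s\|u\|_{L^2(D_1)}+\Ecal.
\end{equation}
\end{lem}

\begin{proof}
By (a) and (b), $\|\chi u\|\leq Ch\|f\|+Ch^{-1}\|u\|_{L^2(D_0)}$ for each cutoff $\chi$. So the remainders $\Ocal(h^\infty)\|\chi u\|$ in the elliptic and propagation estimates are bounded by $\Ecal$.

Write $B=B_1+B_2$, where $\WF_h(B_1)$ misses $S^*X$, while $\WF_h(B_2)$ is compact, lies over $X\setminus D_0$ and misses $\Sout$. The elliptic estimate bounds $B_1u$, and (a)--(c) bound $B_2u$.

It remains to estimate $u$ microlocally near $\Sout$. A backward trajectory starting in $\Sout$ either enters $\{\rho<1\}$ or leaves $\Sout$. Otherwise $\rho$ would be bounded and uniformly strictly convex along a half-line. The propagation estimate and the first claim now give \eqref{e:control}.
\end{proof}

\section{Decay of the propagator without quantum monodromy}

For the rest of the paper we fix
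\[
T=\frac3a\log\frac1h,\qquad \epsilon=\frac{a}{16b}\leq\frac1{16}.
\]
This section is devoted to the following estimate.

\begin{prop}\label{p:key}
For any $\chi_0,\chi_1,\chi_2\in C_c^\infty(X)$ there are $C,\gamma>0$ such that
\[
\|\chi_0U(T)\chi_1U(T)\chi_2\|\leq Ch^\gamma.
\]
\end{prop}

Throughout the section, $s\geq1$ is fixed and constants may depend on it.

\subsection{Decomposition into spherical waves}
In polar coordinates centred at $y\in\td X$, the metric is $dr^2+J^2d\theta^2$. Let $V=J^{-1}\partial_\theta$, and let $\kappa=\partial_r\log J$ be the curvature of the circles centred at $y$. Then
\begin{equation}\label{e:riccati}
\partial_r\kappa+\kappa^2+K=0,\qquad a\leq\kappa\leq b\coth br,\qquad \frac{\sinh ar}a\leq J\leq\frac{\sinh br}b.
\end{equation}
The frame $\partial_r,V$ is parallel along the radii, and $\nabla_V\partial_r=\kappa V$, $\nabla_VV=-\kappa\partial_r$. Since $[\partial_r,V]=-\kappa V$, for every function $F$ we have
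\begin{equation}\label{e:commute}
(\partial_r+k\kappa)V^kF=V^k\partial_rF-\sum_{j=1}^{k-1}\binom k{j+1}(V^j\kappa)V^{k-j}F.
\end{equation}

\begin{lem}\label{l:bounds}
The functions $V^k\partial_r^l\kappa$ and $|\nabla\log J|$ are bounded on $\{r\geq1/3\}$, uniformly in $y\in\pi^{-1}(D_s)$.
\end{lem}

\begin{proof}
They are bounded at $r=1/3$ because $D_s$ is compact. For $k\geq1$, \eqref{e:riccati} and \eqref{e:commute} express $(\partial_r+(k+2)\kappa)V^k\kappa$ as a polynomial in the $V^j\kappa$, $j<k$, and the components of the covariant derivatives of $K$. As $\kappa\geq a$, integration in $r$ bounds $V^k\kappa$ by induction on $k$. The Riccati equation then bounds $V^k\partial_r^l\kappa$. Finally $\partial_r\log J=\kappa$ and $(\partial_r+\kappa)V\log J=V\kappa$.
\end{proof}

Consequently, on $\{r\geq1/3\}$ it is equivalent to bound all the $V^k\partial_r^lF$ or all the covariant derivatives of $F$.

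Fix $\delta\leq1/12$ smaller than the injectivity radius. For $x_0$ in a compact subset of $X$, identify $B(x_0,\delta)$ with one of its lifts. A \emph{spherical wave at time $t\geq1$} is a function on this ball of the form
\begin{equation}\label{e:wave}
w=qe^{i\phi/h},\qquad \phi=\frac{d(\cdot,y)^2}{2t},\qquad y\in\pi^{-1}(D_s),\qquad \frac t3\leq d(\cdot,y)\leq3t,
\end{equation}
where $q$ ranges over a bounded subset of $C^\infty$ independent of $h$. By Lemma~\ref{l:bounds}, the derivatives of $\phi$ of each positive order are uniformly bounded.

\begin{lem}\label{l:waves}
Let $\supp\chi\subset D_s$ and $1\leq t\leq T$. Let $A$ be an operator from $L^2(B(x_0,\delta))$ to a Hilbert space, with $\|A\|=\Ocal(1)$. If $Aw=\Ocal(h^\infty)$ for the spherical waves $w$ at time $t$, uniformly on each bounded set of amplitudes, then $\|AU(t)\chi\|=\Ocal(h^\infty)$. The same holds with $\overline w$ and $U(-t)$ in place of $w$ and $U(t)$. The conclusion is uniform in $x_0,t,A$ if the hypothesis is.
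\end{lem}

\begin{proof}
We propagate each function in \eqref{e:time-one} by the WKB method, in polar coordinates centred at $\td y$. The phase $\phi=r^2/2t$ solves the eikonal equation, so
\[
(ih\partial_t-P)(e^{i\phi/h}q)=e^{i\phi/h}\Big(ihZq+\frac{h^2}2\Delta q\Big),\qquad Z=\partial_t+\frac rt\partial_r+\frac{1+r\kappa}{2t}.
\]
For $t\geq1$, solve the transport equations
\[
Zq_0=0,\quad q_0|_{t=1}=q_y;\qquad Zq_j=\tfrac i2\Delta q_{j-1},\quad q_j|_{t=1}=0\quad(j\geq1).
\]
The characteristics are the lines on which $r/t$ and $\theta$ are constant, so each $q_j$ is supported in $\{t/2\leq r\leq2t\}$. On that set, \eqref{e:commute} and Lemma~\ref{l:bounds} give
\[
\Big(Z+\frac{l+kr\kappa}t\Big)V^k\partial_r^lq_j=V^k\partial_r^lZq_j+\sum_{k'+l'<k+l}\Ocal(1)\,V^{k'}\partial_r^{l'}q_j.
\]
The zeroth order coefficient on the left is nonnegative. Integrating along characteristics, we find by induction on $j$, and then on $k+l$, that each $V^k\partial_r^lq_j$ is bounded by a polynomial in $t$. For $t\leq T$ it is therefore $\Ocal(h^{-1})$. Thus $w_y=e^{i\phi/h}\sum_{j<N}h^jq_j$ satisfies $|(ih\partial_t-P)w_y|\leq C_Nh^N$.

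By volume comparison there is $M$, independent of $N$, such that a ball of radius $3T$ in $\td X$ has area at most $h^{-M}$ and contains at most $h^{-M}$ lifts of any given point. Hence $\|(ih\partial_t-P)\pi_*w_y\|\leq C_Nh^{N-2M}$. By Duhamel's formula, the unitarity of $e^{-itP/h}$, and \eqref{e:time-one},
\[
U(t)\chi f=h^{-1}\int_{\supp\chi}\pi_*w_y(t)\,f(y)\,dy+\Ocal_{L^2}(h^{N-2M-3})\|f\|.
\]
On $B(x_0,\delta)$, the function $h\,\pi_*w_y(t)$ is a sum of at most $h^{-M}$ spherical waves. Applying $A$ gives $\|AU(t)\chi\|=\Ocal(h^{N-2M-3})$, and $N$ is arbitrary. Complex conjugation gives the statement for $U(-t)$.
\end{proof}

\subsection{Structure of the trapped directions}
Fix $x_0\in D_s$ and a lift of it, also called $x_0$. All constants below are uniform in $x_0$. Let
\[
\Omega=\{v\in S_{x_0}\td X:\exp_{x_0}(rv)\in\pi^{-1}(D_s)\text{ for some }r\geq T/3\}.
\]

\begin{lem}\label{l:porous}
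There are $\nu,C>0$ such that $\Omega$ is $\nu$-porous on scales $Ch$ to $1$.
\end{lem}

\begin{proof}
Since $D_s$ is compact and $X$ is not, there is $d_0$ such that every point of $\td X$ is within distance $d_0$ of a point $x'$ with $d(x',\pi^{-1}(D_s))>1$.

Use polar coordinates centred at $x_0$. Let $I$ be an arc with midpoint $\theta_0$ and $|I|\leq1$. For a large constant $L$, choose the point $x=(r_0,\theta_0)$ at which $J=L/|I|$. By \eqref{e:riccati},
\[
d_0+2\leq r_0\leq a^{-1}\log(1/|I|)+C_L.
\]
Lemma~\ref{l:bounds} gives a constant $C_*$, independent of $L$, such that
\[
C_*^{-1}L/|I|\leq J\leq C_*L/|I|\quad\text{on }B(x,d_0+1).
\]
As $|d\theta|=1/J$, we have $\theta\in I$ on this ball once $L>2C_*(d_0+1)$. Fix such an $L$.

Take $x'=(r_1,\theta_1)$ as above, with $d(x,x')\leq d_0$. An arc of length $1$ of the circle $\{r=r_1\}$, starting at $x'$, stays in $B(x,d_0+1)$ and misses $\pi^{-1}(D_s)$. It subtends an arc $I'\subset I$ with $|I'|\geq|I|/(C_*L)$. The geodesics with directions in $I'$ have left $D_s$ by time $r_1$ and never return. If $|I|\geq Ch$ with $C$ large, then $r_1\leq r_0+d_0\leq T/3$, so $I'\cap\Omega=\varnothing$.
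\end{proof}

For a unit vector $v$ at $x_0$, let $\kappa(r,v)$ be the curvature at $x_0$ of the circle of radius $r$ centred at $\exp_{x_0}(rv)$.

\begin{lem}\label{l:holder}
If $r,r'\geq T/3$ and the angle between $v$ and $v'$ is at most $2h^{1/4}$, then $|\kappa(r,v)-\kappa(r',v')|\leq Ch^{2\epsilon}$.
\end{lem}

\begin{proof}
Let $S=(8b)^{-1}\log(1/h)\leq T/3-1$. For $0\leq t\leq S$, let $k_1(t)$ be the curvature at $\exp_{x_0}(tv)$ of the circle centred at $\exp_{x_0}(rv)$. Define $k_2(t)$ in the same way using $r',v'$. The two points are at distance $\Ocal(h^{1/4}e^{bt})$ and $\nabla K$ is bounded. So \eqref{e:riccati} gives $a\leq k_1,k_2\leq C$ and
\[
\partial_t(k_1-k_2)=(k_1+k_2)(k_1-k_2)+\Ocal(h^{1/4}e^{bt}).
\]
Integrating from $S$ down to $0$ yields $|k_1(0)-k_2(0)|\leq Ce^{-2aS}+Ch^{1/4}e^{bS}\leq Ch^{2\epsilon}$.
\end{proof}

\subsection{Reduction to the fractal uncertainty principle}

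\begin{proof}[Proof of Proposition~\ref{p:key}]
Choose $s$ so that the three cutoffs are supported in $D_s$. Let
\[
u_+=U(T)\chi_2f_+,\qquad u_-=U(-T)\chi_0f_-,\qquad \|f_\pm\|\leq1.
\]
Then $\|u_\pm\|\leq C$, and we must show that $|\langle\chi_1u_+,u_-\rangle|\leq Ch^\gamma$. We use the scales
\[
\sigma=h^{1/4}\ \gg\ \ell=h^{1/2-\epsilon}\ \gg\ \tau=h^{1/2+\epsilon/2}.
\]

\smallskip\noindent\textbf{Step 1: Localize in position.}

Cover $\supp\chi_1$ by $\Ocal(\ell^{-2})$ balls $B(x_0,\ell)$, $x_0\in D_s$, whose doubles have bounded overlap. By a partition of unity, $\chi_1\,d{\rm vol}$ is a sum of densities $\eta_+\eta_-\,dx$, one for each ball. Here $x\in\RR^2$ denotes normal coordinates at $x_0$, the functions $\eta_\pm$ are supported in $\{|x|\leq2\ell\}$, and $\partial^\alpha\eta_\pm=\Ocal(\ell^{-|\alpha|})$. By the Cauchy--Schwarz inequality, it is enough to prove, uniformly over the balls, that
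\begin{equation}\label{e:ball}
|\langle\eta_+u_+,\eta_-u_-\rangle_{L^2(\RR^2)}|\leq Ch^\gamma\|\eta_+u_+\|\,\|\eta_-u_-\|+\Ocal(h^\infty).
\end{equation}

By Lemma~\ref{l:waves}, we can study $\eta_\pm u_\pm$ through the functions
\[
w=\eta_\pm qe^{i\Phi/h},\qquad\Phi=\pm\phi,
\]
with $q,\phi$ as in \eqref{e:wave} and $t=T$. Write $y=\exp_{x_0}(rv)$, so that $v\in\Omega$. Then
\begin{equation}\label{e:jet}
\zeta:=d\Phi(0)=\mp\frac rTv,\qquad \Phi''(0)=\pm\Big(\frac1T\,v\otimes v+|\zeta|\,\kappa(r,v)\,v^\perp\otimes v^\perp\Big).
\end{equation}
In particular $1/3\leq|\zeta|\leq3$, and the direction of $\zeta$ lies in $\Omega'=\Omega\cup(-\Omega)$.

On the support of $w$ we have $d\Phi=\zeta+\Ocal(\ell)$. After rescaling $x$ by $\ell$, nonstationary phase gives $|\Fcal_hw(\xi)|\leq C_Nh^{-1}(\ell|\xi-\zeta|/h)^{-N}$ for $|\xi-\zeta|\geq C\ell$. Since $\ell^2/h=h^{-2\epsilon}$,
\begin{equation}\label{e:coarse}
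\|\Fcal_hw\|_{L^2(|\xi-\zeta|\geq C\ell)}=\Ocal(h^\infty).
\end{equation}

\smallskip\noindent\textbf{Step 2: Cut into sectors along the holes.}

Two applications of Lemma~\ref{l:porous} show that $\Omega'$ is $\nu^2$-porous on scales $Ch$ to $1$. Divide the circle into equal arcs of length between $\sigma/2$ and $\sigma$. In each arc, choose a direction at distance at least $\nu^2\sigma/4$ from $\Omega'$. The corresponding rays cut the frequency plane into $\Ocal(\sigma^{-1})$ sectors of angle at most $2\sigma$.

Let $S$ be one of these sectors and $\Pi=\Fcal_h^{-1}\one_S\Fcal_h$. Since $\ell\ll\sigma$, the ball $B(\zeta,C\ell)$ meets none of the rays. So \eqref{e:coarse} gives
\begin{equation}\label{e:zero-one}
\Pi w=\one_S(\zeta)\,w+\Ocal_{L^2}(h^\infty).
\end{equation}
The projections $\Pi$ are mutually orthogonal and sum to the identity. Hence \eqref{e:ball} follows if, uniformly in $S$, the functions $F_\pm=\Pi\eta_\pm u_\pm$ satisfy
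\begin{equation}\label{e:sector}
|\langle F_+,F_-\rangle|\leq Ch^\gamma\|F_+\|\,\|F_-\|+\Ocal(h^\infty).
\end{equation}

\smallskip\noindent\textbf{Step 3: Straighten the wave fronts.}

Rotate the coordinates $x=(x_1,x_2)$ so that $S$ contains $e_1=(1,0)$. Put $\mu_\pm=\pm\kappa(T,\mp e_1)$ and
\[
\Tcal_\pm F(\xi)=\frac1{2\pi h}\int_{\RR^2}e^{-\frac ih(x\cdot\xi+\mu_\pm\xi_1x_2^2/2)}F(x)\,dx.
\]
The operator $\Tcal_\pm$ is the Fourier transform in $x_1$, followed by multiplication by a function of modulus one, followed by the Fourier transform in $x_2$. In particular it is unitary. Let $Y\subset\RR$ be the $\tau$-neighbourhood of $\{\tan\theta:|\theta|\leq2\sigma,\ (\cos\theta,\sin\theta)\in\Omega'\}$, and let
\[
W=\{\xi:1/4\leq\xi_1\leq4,\ \xi_2/\xi_1\in Y\}.
\]
We claim that
\begin{equation}\label{e:fine}
\|\Tcal_\pm F_\pm\|_{L^2(\RR^2\setminus W)}=\Ocal(h^\infty).
\end{equation}
By Lemma~\ref{l:waves} with $A=\one_{\RR^2\setminus W}\Tcal_\pm\Pi\eta_\pm$, and by \eqref{e:zero-one}, it suffices to prove this with $F_\pm$ replaced by a single $w$ for which $\zeta\in S$.

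For each $\xi_1$, the functions $\Tcal_\pm w$ and $\Fcal_hw$ have the same norm in $L^2(d\xi_2)$. By \eqref{e:coarse} we may thus assume that $|\xi_1-\zeta_1|\leq C\ell$. The angle between $v$ and $\mp e_1$ is at most $2\sigma$, so \eqref{e:jet} and Lemma~\ref{l:holder} give
\[
\partial_1\partial_2\Phi(0)=\Ocal(\sigma),\qquad\partial_2^2\Phi(0)=\mu_\pm\xi_1+\Ocal(h^{2\epsilon}).
\]
Since $\ell\leq\sigma\leq h^{2\epsilon}$ and $\ell^2h^{2\epsilon}=h$, Taylor's formula shows that on $\{|x|\leq2\ell\}$
\[
\Phi(x)=\Phi(x_1,0)+\zeta_2x_2+\mu_\pm\xi_1x_2^2/2+E(x),\qquad(\ell\partial_2)^kE=\Ocal(h)\quad(k\geq1).
\]
Therefore $(\ell\partial_2)^k(\eta_\pm qe^{iE/h})=\Ocal(1)$ for all $k$, and integration by parts in $x_2$ gives
\[
|\Tcal_\pm w(\xi)|\leq C_Nh^{-1}\big(1+\ell|\xi_2-\zeta_2|/h\big)^{-N}.
\]
As $h/\ell=h^{1/2+\epsilon}$, we may also assume that $|\xi_2-\zeta_2|\leq h^{1/2+2\epsilon/3}$. But then, using $\zeta_2=\Ocal(\sigma)$,
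\[
\Big|\frac{\xi_2}{\xi_1}-\frac{\zeta_2}{\zeta_1}\Big|\leq C(h^{1/2+2\epsilon/3}+\sigma\ell)<\tau,
\]
so $\xi\in W$. This proves \eqref{e:fine}.

\smallskip\noindent\textbf{Step 4: Apply the fractal uncertainty principle.}

By \eqref{e:fine} and unitarity, \eqref{e:sector} follows from
\begin{equation}\label{e:last}
\|\one_W\Tcal_-\Tcal_+^{-1}\one_W\|\leq Ch^\gamma.
\end{equation}
Put $\mu=\mu_+-\mu_-$. By \eqref{e:riccati}, $2a\leq\mu\leq C$. The operator $\Tcal_-\Tcal_+^{-1}$ acts on each line $\xi_1={\rm const}$ separately, as $\Fcal_he^{i\mu\xi_1x_2^2/2h}\Fcal_h^{-1}$. In the variable $m=\xi_2/\xi_1$, its kernel is the Gaussian
\[
e^{i\pi/4}(2\pi h')^{-1/2}e^{-i(m-m')^2/2h'},\qquad h'=h\mu/\xi_1,
\]
and $h'$ is comparable to $h$ for $1/4\leq\xi_1\leq4$. Up to multiplication on both sides by functions of modulus one, this is $\Fcal_{h'}^*$.

The tangent is bi-Lipschitz on $[-\arctan 2,\arctan 2]$, and a hole of length at least $4\tau$ loses at most half of its length on passing to a $\tau$-neighbourhood. So $Y$ is $\nu'$-porous on scales $C\tau$ to $1$, with $\nu'>0$ depending only on $\nu$. Now \eqref{e:fup} gives
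\[
\|\one_Y\Fcal_{h'}\one_Y\|\leq C(\tau^2/h)^{\beta_0}=Ch^{\epsilon\beta_0}.
\]
This proves \eqref{e:last} with $\gamma=\epsilon\beta_0$.
\end{proof}

\section{Proof of the spectral gap and the resolvent bound}

We return to $u=R(\lambda)f$ and the notation of Lemma~\ref{l:out}. Put
\[
\Lambda=\max_{0\leq t\leq T}|e^{itz/h}|=h^{(3/a)\min(0,\Im\lambda)}.
\]
Outgoing waves do not come back, so $u$ is almost reproduced by the propagator:

\begin{lem}\label{l:duhamel}
For each $\chi\in C_c^\infty(X)$ there is $\chi'\in C_c^\infty(X)$ such that
\[
\|\chi u-e^{iTz/h}\chi U(T)\chi'u\|\leq T\Lambda\,\Ecal.
\]
\end{lem}

\begin{proof}
Choose $s\geq1$ with $\supp\chi\subset D_s$, and take $\chi'=1$ near $D_{s+1}$. Duhamel's formula gives
\[
\chi\psi(P)\chi'u=e^{iTz/h}\chi U(T)\chi'u+i\int_0^Te^{itz/h}\chi U(t)\Big(\frac h2\chi'f+h^{-1}[P,\chi']u\Big)dt.
\]
The operator $\chi(1-\psi(P))\chi'$ is microlocalized away from $S^*X$. By Lemma~\ref{l:out}, the left side thus differs from $\chi u$ by at most $\Ecal$. Next write $h^{-1}[P,\chi']=B+B'$, where both terms are compactly supported, $B\in\Psi_h^{\rm comp}$, and
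\[
\WF_h(B)\subset\{\rho>s+1,\ H_p\rho>-c_s|\xi|\},\qquad\WF_h(B')\cap\Sout=\varnothing.
\]
Lemma~\ref{l:out} gives $\|B'u\|\leq\Ecal$. In view of \eqref{e:control}, it remains to show that
\[
\|\chi U(t)B\|=\|B^*U(-t)\chi\|=\Ocal(h^\infty),\qquad0\leq t\leq T.
\]
By \eqref{e:incoming}, no forward geodesic from $\WF_h(B)$ meets $D_s$. This settles the case $t\leq1$, where $U(-t)\chi$ is a Fourier integral operator. For $t\geq1$, let $w$ be a spherical wave \eqref{e:wave}. The covectors $-d\phi$ point towards $y\in\pi^{-1}(D_s)$, so by \eqref{e:incoming} they stay a fixed distance away from the compact set $\WF_h(B)$. By nonstationary phase, $B^*\eta\overline w=\Ocal(h^\infty)$ for each fixed $\eta\in C_c^\infty(B(x_0,\delta))$, uniformly in $t$ and $w$. Lemma~\ref{l:waves} and a finite partition of unity finish the proof.
\end{proof}

\begin{proof}[Proof of the Theorem]
Fix $\chi_0\in C_c^\infty(X)$ equal to $1$ on $D_1$. Let $\chi_1=\chi_0'$ and $\chi_2=\chi_1'$ be given by Lemma~\ref{l:duhamel}. Applying that lemma twice, we get
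\[
\|\chi_0u-e^{2iTz/h}\chi_0U(T)\chi_1U(T)\chi_2u\|\leq T\Lambda^2\Ecal.
\]
Proposition~\ref{p:key} and \eqref{e:control} then give
\[
\|u\|_{L^2(D_1)}\leq C\Lambda^2h^\gamma\|u\|_{L^2(D_1)}+C'hT\Lambda^2\|f\|,
\]
where $C$ and $\gamma$ do not depend on $\supp f$. Let $\beta=\min(1/4,a\gamma/12)$. For $\Im\lambda\geq-\beta$ we have $\Lambda^2h^\gamma\leq h^{\gamma/2}$. So the first term on the right can be absorbed once $h$ is below a threshold that does not depend on $\supp f$. Using \eqref{e:control} once more, we obtain for every $\chi\in C_c^\infty(X)$
\[
\|\chi R(\lambda)\chi\|\leq C_\chi hT\Lambda^2=\frac{3C_\chi}a\,h^{1+(6/a)\min(0,\Im\lambda)}\log\frac1h.
\]
This holds for $\Re\lambda$ large and $-\beta\leq\Im\lambda\leq1$, outside a discrete set. A meromorphic family that is locally bounded outside a discrete set has no poles. Hence $R(\lambda)$ is holomorphic in this half-strip, and \eqref{e:main} holds there with $C_1=6/a$.

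The identity $(\chi R(\lambda)\chi)^*=\chi R(-\bar\lambda)\chi$ covers the half-strip with $\Re\lambda<0$. Finally, for $\Im\lambda\geq1$ the distance from $\lambda^2$ to $[-1/4,\infty)$ is at least $|\lambda|/2$, so $\|R(\lambda)\|\leq2/|\lambda|$ by the spectral theorem.
\end{proof}

\end{document}
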